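\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbV}{\mathbb V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathrm D}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
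\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Argmin}{Argmin}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}

\title[A short convergence proof]{A short convergence proof for
time-discretisation schemes for rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rate-independent systems with a nonconvex energy may jump, and the
discretisation decides which jumps are computed. Knees proved for semilinear
systems in Hilbert spaces that three schemes approximate parametrised
BV-solutions: local minimization, a relaxed version of it, and alternate
minimization with a penalty term. We give a short proof of these convergence
theorems. Each minimization step is summarised by the vanishing of one
nonnegative function of force and velocity, and we pass to the limit in this
function directly. No Lagrange multipliers, discrete energy identities or lower
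semicontinuity theorems of Ioffe type are needed, and one argument serves all
three schemes. It also shows that the interpolants converge uniformly in the
norm of the energy space.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

We consider the approximation of the rate-independent evolution
\begin{equation}\label{eq:ris}
 0\in\partial\cR(\dot z(t))+\D_z\cI(t,z(t)),\qquad z(0)=z_0,\quad t\in[0,T],
\end{equation}
in a Hilbert space $\cZ$, where the dissipation potential $\cR$ is convex and
positively one-homogeneous. If the energy $\cI(t,\cdot)$ is not convex, the state
may be forced to jump, and \eqref{eq:ris} has to be supplemented by a rule for
the jumps. Global energetic solutions select them by global minimization.
BV-solutions follow a viscous transition path, which in the parametrised
formulation becomes part of a curve $s\mapsto(\hat t(s),\hat z(s))$. We refer to
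\cite{MR15,MRS12} for these concepts.

The main result of Knees \cite{Kn19} is that, for semilinear energies in infinite
dimensions, the following schemes approximate parametrised BV-solutions.

\textbf{Local minimization:} In this scheme of Efendiev and Mielke \cite{EM06},
the increment of the state is confined to a ball of radius $h$, and the unused
part of the radius is spent on advancing the time. A variant was studied by Negri
\cite{Ne14}. In \cite[Proposition 2.3, Theorem 2.5]{Kn19} it is shown that $T$ is
reached after finitely many steps, that the discrete curves have uniformly
bounded length, and that their accumulation points are BV-solutions. We prove
this in Section \ref{s:loc}.

\textbf{Relaxed local minimization:} Here the constraint gives way to a quadratic
penalty with weight $\eta$, and at each time the minimization is iterated until a
locally stable state is reached; compare \cite{ACFS17}. Convergence for
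$\eta\to\infty$ is \cite[Theorem 3.7]{Kn19}. We prove it in Section \ref{s:rel}.

\textbf{Alternate minimization with a penalty:} The energy depends on a second
variable, the two variables are updated in turn, and a tolerance ends the
iteration. Convergence is \cite[Theorem 4.5]{Kn19}. We prove it in Section
\ref{s:alt}.

For each scheme, the proof in \cite{Kn19} derives a length estimate and a discrete
energy-dissipation identity with a remainder. The remainder is estimated, a
theorem of Ioffe type gives an energy inequality in the limit, and a chain rule
argument turns it into an identity. The complementarity condition requires a
second limit passage. The analysis has since been extended to finite elements
\cite{MS19}, another penalisation \cite{KS21}, adaptive step sizes \cite{AM22} and
a damage model \cite{BRKM22}. Closest to the present paper is the work of Sievers
\cite{Si22}. For a version of the first scheme with more general energies and
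dissipations and a locally stable initial state, he showed that the interpolants
are bounded in $H^1(0,S;\cZ)$. His proof also goes through a system with
multipliers and a discrete energy identity.

Our proof makes two changes. First, we write the distance of a force $\xi$ from
$\partial\cR(0)$ as a supremum $d(\xi)$. The optimality condition for a step with
increments $(a,v)$ of time and state then reads
\[
 G(\xi;a,v):=\cR(v)+(a+|v|)\,d(\xi)-\la\xi,v\ra=0,
\]
and the basic estimate is one line, see \eqref{eq:onestep}. Second, we do not pass
to the limit in the energy at all. The discrete states lie in a compact subset of
$\cZ$, so the forces converge strongly, and $G$ is convex in $(a,v)$. Hence $G=0$
persists in the limit. This one equation contains both the complementarity
condition and the energy identity. The two steps are carried out once, in Section
\ref{s:tools}, and for each scheme it only remains to check their hypotheses.

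The ingredients have the following origins. The length estimate obtained by
differencing the optimality condition and applying Ehrling's lemma is due to
\cite{MZ14} in continuous time and to \cite{Kn19} for these schemes. We retain its
quadratic term, as in \cite{Si22}. The function $G$ is a Fenchel--Young gap of the
kind used in \cite{EM06}, and $\cR(v)+|v|d(\xi)$ is the contact potential of
\cite{MRS12}. Pairing strongly convergent forces with weakly convergent
velocities is classical for doubly nonlinear equations, see \cite{CV90}. The
positive part in \eqref{eq:freeze} is a form of the truncation in
\cite[Appendix B]{Kn19}, which follows \cite{MRS09}.

Apart from textbook functional analysis, we use no result without proof. We do
not treat the supplementary result \cite[Theorem 3.8]{Kn19} for fixed $\eta$,
which concerns a different limit system. As in \cite{Kn19}, the limit curves are
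not claimed to be nondegenerate.

\subsection{Assumptions and first estimates}\label{s:ass}

Let $\cZ,\cV$ be separable Hilbert spaces and $\cX$ a Banach space, with dense
embeddings $\cZ\Subset\cV\subset\cX$, the first compact and the second continuous.
Let $A\in\Lin(\cZ,\cZ^*)$ and $\bbV\in\Lin(\cV,\cV^*)$ be symmetric and elliptic.
We write $\|\cdot\|$ for the norm of $\cZ$, put $|v|:=\la\bbV v,v\ra^{1/2}$, and
denote by $|\cdot|_*$ the dual norm, with the value $\infty$ on
$\cZ^*\setminus\cV^*$. After rescaling, we have for some $\alpha>0$
\[
 |v|\le\|v\|,\qquad \la Av,v\ra\ge\alpha\|v\|^2\qquad(v\in\cZ).
\]
The energy is
\begin{equation}\label{eq:I}
 \cI(t,z)=\tfrac12\la Az,z\ra+\cF(z)-\la\ell(t),z\ra,
\end{equation}
where $\ell\in C^1([0,T];\cV^*)$, $\cF\in C^1(\cZ;[0,\infty))$, and
$\D\cF:\cZ\to\cV^*$ is Lipschitz continuous on bounded sets. The potential
$\cR:\cX\to[0,\infty)$ is convex, positively one-homogeneous, and bounded above and
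below by positive multiples of $\|\cdot\|_\cX$. In particular, $\cR$ is continuous
on $\cV$ and $0<\cR(v)\le C_\cR|v|$ for $v\ne0$. The initial state $z_0\in\cZ$
satisfies $\D_z\cI(0,z_0)\in\cV^*$. All this is implied by the hypotheses of the
theorems in \cite{Kn19}.

On bounded subsets of $\cZ$ the functional $\cF$ is Lipschitz with respect to
$|\cdot|$, so it is weakly sequentially continuous. Hence the direct method
provides minimizers in all schemes below, and any choice among them is allowed.
Constants $C$ never depend on the discretisation parameters.

For $\xi\in\cZ^*$ let
\[
 d(\xi):=\sup\{\la\xi,w\ra-\cR(w)\,;\ w\in\cZ,\ |w|\le1\}\in[0,\infty].
\]
This is the $|\cdot|_*$-distance $\dist_{\cV^*}(\xi,\partial\cR(0))$, see Lemma
\ref{l:dist}. By its definition, $d$ is lower semicontinuous on $\cZ^*$ and
\begin{equation}\label{eq:d}
 d(\xi+\zeta)\le d(\xi)+|\zeta|_*,\qquad d(\xi)\le|\xi|_*\le d(\xi)+C_\cR .
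\end{equation}
For $\xi\in\cV^*$, $a\in\R$ and $v\in\cZ$ we define the \emph{gap}
\begin{equation}\label{eq:G}
 G(\xi;a,v):=a\,d(\xi)+\big[\cR(v)+|v|\,d(\xi)-\la\xi,v\ra\big].
\end{equation}
It is convex and positively one-homogeneous in $(a,v)$. For $a\ge0$ both summands
are nonnegative.

\begin{lemma}[Optimality]\label{l:opt}
Let $f\in C^1(\cZ;\R)$, $v\in\cZ$, $\xi:=-\D f(v)$ and $h,\eta>0$.
\begin{itemize}
\item[(a)] If $v$ minimizes $f+\cR$ on $\{w\in\cZ\,;\,|w|\le h\}$, then
$\xi\in\cV^*$ and $G(\xi;a,v)=0$ for $0\le a\le h-|v|$.
\item[(b)] If $v$ minimizes $f+\cR+\frac\eta2|\cdot|^2$ on $\cZ$, then
$d(\xi)=\eta|v|$ and $G(\xi;0,v)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $|w|\le h$. Compare $v$ with $v+\theta(w-v)$, use the convexity of $\cR$
and let $\theta\searrow0$. This gives $\la\xi,w\ra-\cR(w)\le\la\xi,v\ra-\cR(v)$.
Thus $h\,d(\xi)=\la\xi,v\ra-\cR(v)<\infty$, that is, $G(\xi;h-|v|,v)=0$. Both
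summands in \eqref{eq:G} vanish, and the claim follows.

(b) By the same comparison, $v$ maximizes
$w\mapsto\la\xi-\eta\bbV v,w\ra-\cR(w)$ on $\cZ$. By homogeneity the maximum is
zero. Hence $d(\xi-\eta\bbV v)=0$ and $\la\xi,v\ra-\cR(v)=\eta|v|^2$. The first
relation gives $d(\xi)\le\eta|v|$. The second gives $d(\xi)\ge\eta|v|$, and then
$G(\xi;0,v)=0$.
\end{proof}

Since $\cI$ grows at least quadratically in $z$ and $\partial_t\cI$ at most
linearly, there is a constant $c$ with $\cI(t,z)+c\ge\|z\|+|\partial_t\cI(t,z)|$
for all $(t,z)$. Then $W(t,z):=e^{T-t}(\cI(t,z)+c)$ is nonincreasing in $t$ and
$W(t,z)\ge\|z\|$. Consequently, for $0\le t\le t'\le T$,
\begin{equation}\label{eq:W}
 \cI(t',z+v)+\cR(v)\le\cI(t',z)\quad\Longrightarrow\quad
 W(t',z+v)+\cR(v)\le W(t,z).
\end{equation}
Let $\rho:=W(0,z_0)$, and let $L$ be a Lipschitz constant of $\ell$ and of $\D\cF$
on $\{\|z\|\le\rho\}$. If $\|z\|,\|z+v\|\le\rho$, the forces $\xi=-\D_z\cI(t,z)$
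and $\xi'=-\D_z\cI(t',z+v)$ satisfy
\begin{equation}\label{eq:L}
 |\xi'+Av-\xi|_*=|\ell(t')-\ell(t)-\D\cF(z+v)+\D\cF(z)|_*
 \le L\big(|t'-t|+\|v\|\big).
\end{equation}

\begin{definition}\label{d:sol}
Let $(\hat t,\hat z)\in W^{1,\infty}(0,S;\R\times\cV)$ with
$\hat z\in L^\infty(0,S;\cZ)$, $\hat t(0)=0$, $\hat t(S)=T$, $\hat z(0)=z_0$ and
$\hat t'\ge0$, and put $\hat\xi:=-\D_z\cI(\hat t,\hat z)$. The pair is a (possibly
degenerate) \emph{parametrised BV-solution} if
\begin{gather}
 \hat t'\,d(\hat\xi)=0\quad\text{a.e.\ in }(0,S),\label{eq:compl}\\
 \cI(\hat t(r),\hat z(r))+\int_0^r\cR(\hat z')+|\hat z'|\,d(\hat\xi)\ds
 =\cI(0,z_0)+\int_0^r\partial_t\cI(\hat t,\hat z)\,\hat t'\ds
 \quad\text{for all }r\in[0,S].\label{eq:energy}
\end{gather}
\end{definition}

\section{A length estimate and a limit passage for discrete curves}\label{s:tools}

We measure increments by
\[
 Q(v):=\|v\|^2/|v|\quad(v\in\cZ\setminus\{0\}),\qquad Q(0):=0,
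\]
so that $|v|\le\|v\|\le Q(v)$.

\begin{proposition}[Length estimate]\label{p:length}
For every $\Lambda>0$ there is a constant $C_\Lambda$ with the following property.
Let $\xi_0,\dots,\xi_n\in\cV^*$, $v_1,\dots,v_n\in\cZ$ and $b\ge0$ satisfy
\[
 G(\xi_j;0,v_j)=0\quad(1\le j\le n),\qquad
 \sum_{j=1}^n|\xi_j+Av_j-\xi_{j-1}|_*\le b+\Lambda\sum_{j=1}^n\|v_j\|.
\]
Then
\[
 d(\xi_n)+\frac\alpha2\sum_{j=1}^nQ(v_j)
 \le d(\xi_0)+b+C_\Lambda\sum_{j=1}^n\cR(v_j).
\]
\end{proposition}

\begin{proof}
If $v_j\ne0$, take $w=v_j/|v_j|$ in the supremum defining $d(\xi_j+Av_j)$. With
$G(\xi_j;0,v_j)=0$ and \eqref{eq:d} we obtain
\begin{equation}\label{eq:onestep}
 d(\xi_j)+\alpha Q(v_j)\le d(\xi_j+Av_j)\le d(\xi_{j-1})+|\xi_j+Av_j-\xi_{j-1}|_* .
\end{equation}
This also holds if $v_j=0$. After summation over $j$, it remains to show
\[
 \Lambda\|v\|\le\tfrac\alpha2Q(v)+C_\Lambda\cR(v)\qquad(v\in\cZ).
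\]
By homogeneity let $|v|=1$. If $\|v\|\ge2\Lambda/\alpha$, the first term on the
right suffices. The other $v$ lie in a compact subset of the unit sphere of
$(\cV,|\cdot|)$, on which $\cR\ge m>0$. So $C_\Lambda=2\Lambda^2/(\alpha m)$ will
do.
\end{proof}

A \emph{discrete curve} is a continuous map from an interval $[0,S]$ to
$[0,T]\times\cZ$ that starts at $(0,z_0)$, ends at time $T$, and is piecewise
affine. We call the intervals on which it is affine \emph{edges}, and allow them
to accumulate at finitely many points. Edge $j$ has length $\sigma_j>0$ and right
end point $s_j$. Along it the time increases by $a_j\ge0$ and the state changes by
$v_j$. To each edge we attach a force $\xi_j\in\cV^*$. Discrete curves are
continued as constants beyond their final parameter.

\begin{proposition}[Limit passage]\label{p:limit}
Let $(\hat t_n,\hat z_n)$ be discrete curves on $[0,S_n]$. Assume that there are
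$M>0$ and $\varepsilon_n\to0$ such that the edges of the $n$-th curve satisfy
\begin{gather}
 S_n\le M,\qquad\sum_jQ(v_j)\le M,\qquad d(\xi_j)\le M,\qquad
 a_j+|v_j|\le M\sigma_j,\label{eq:H1}\\
 \sigma_j\le\varepsilon_n,\qquad
 \big|\xi_j+\D_z\cI(\hat t_n(s_j),\hat z_n(s_j))\big|_*\le\varepsilon_n,\qquad
 \sum_jG(\xi_j;a_j,v_j)\le\varepsilon_n.\label{eq:H2}
\end{gather}
Then there is a parametrised BV-solution $(\hat t,\hat z)$ on an interval $[0,S]$
such that, along a subsequence, $S_n\to S$ and
\begin{equation}\label{eq:conv}
 (\hat t_n,\hat z_n)\to(\hat t,\hat z)\quad
 \begin{cases}
  \text{in }C([0,S];\R\times\cZ),\\
  \text{weakly in }H^1(0,S;\R\times\cZ),\\
  \text{weakly$*$ in }W^{1,\infty}(0,S;\R\times\cV).
 \end{cases}
\end{equation}
The left and right piecewise constant interpolants converge uniformly to the same
limit.
\end{proposition}

\begin{proof}
\emph{Compactness.} We work on $[0,M]$. By \eqref{eq:H1},
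$\hat t_n'+|\hat z_n'|\le M$ and
\[
 \int_0^M\|\hat z_n'\|^2\ds=\sum_j\frac{|v_j|}{\sigma_j}\,Q(v_j)\le M^2 .
\]
So the $\hat z_n$ are bounded in $H^1(0,M;\cZ)$, hence bounded and equicontinuous
in $\cZ$. By \eqref{eq:d}, \eqref{eq:H1} and \eqref{eq:H2}, $\D_z\cI$ is bounded in
$\cV^*$ at the vertices of the curves, and therefore so is
$Az=\D_z\cI(t,z)-\D\cF(z)+\ell(t)$. Thus the vertices lie in a set
\[
 \cK=\{z\in\cZ\,;\ |Az|_*\le C\}.
\]
This set is convex, and it is compact in $\cZ$ because $\cV^*\Subset\cZ^*$ and $A$
is an isomorphism. So all $\hat z_n$ take their values in $\cK$. The
Arzel\`a--Ascoli theorem and weak compactness give a subsequence with $S_n\to S$
for which \eqref{eq:conv} holds, even on $[0,M]$. The limit satisfies
$\hat t(0)=0$, $\hat t(S)=T$, $\hat z(0)=z_0$ and $\hat t'\ge0$. Since
$\sigma_j\le\varepsilon_n$, the piecewise constant interpolants have the same
uniform limit.

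\emph{The gap of the limit vanishes.} The force $\hat\xi=-\D_z\cI(\hat t,\hat z)$
is bounded in $\cV^*$, as $\hat z$ takes values in $\cK$. Put $\hat\xi_n:=\xi_j$ on
edge $j$ of the $n$-th curve, and $\hat\xi_n:=\hat\xi$ beyond $S_n$. By
\eqref{eq:H2} and the uniform continuity of $\D_z\cI:[0,T]\times\cK\to\cZ^*$, we
have $\hat\xi_n\to\hat\xi$ in $L^\infty(0,M;\cZ^*)$. Replacing $\hat\xi_n$ by
$\hat\xi$ in \eqref{eq:G} yields
\begin{equation}\label{eq:freeze}
 \int_0^MG(\hat\xi;\hat t_n',\hat z_n')\ds\le\sum_jG(\xi_j;a_j,v_j)
 +M\int_0^M\big(d(\hat\xi)-d(\hat\xi_n)\big)^+\ds
 +\int_0^M\la\hat\xi_n-\hat\xi,\hat z_n'\ra\ds .
\end{equation}
The first term on the right tends to zero by \eqref{eq:H2}. The second does so by
the lower semicontinuity of $d$ and dominated convergence, and the third because
$\hat z_n'$ is bounded in $L^2(0,M;\cZ)$. The left-hand side is a fixed convex and
continuous functional of $(\hat t_n',\hat z_n')\in L^2(0,M;\R\times\cZ)$, so it is
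weakly lower semicontinuous. Hence $\int_0^MG(\hat\xi;\hat t',\hat z')\ds\le0$.

Both summands in \eqref{eq:G} are nonnegative, so almost everywhere
\[
 \hat t'\,d(\hat\xi)=0,\qquad
 \la\hat\xi,\hat z'\ra=\cR(\hat z')+|\hat z'|\,d(\hat\xi).
\]
The first equation is \eqref{eq:compl}. Since $\cI\in C^1([0,T]\times\cZ)$ and
$\hat z\in H^1(0,S;\cZ)$, the ordinary chain rule gives
$\frac{\mathrm d}{\mathrm ds}\cI(\hat t,\hat z)
=\partial_t\cI(\hat t,\hat z)\hat t'-\la\hat\xi,\hat z'\ra$. Inserting the second
equation and integrating gives \eqref{eq:energy}.
\end{proof}

\section{The scheme based on local minimization}\label{s:loc}

Let $h>0$ and $t_0=0$. For $k\ge1$ the scheme reads
\begin{align*}
 z_k&\in\Argmin\{\cI(t_{k-1},z)+\cR(z-z_{k-1})\,;\ z\in\cZ,\ |z-z_{k-1}|\le h\},\\
 t_k&=\min\{t_{k-1}+h-|z_k-z_{k-1}|,\,T\}.
\end{align*}
Put $t_{-1}:=0$, $v_k:=z_k-z_{k-1}$ for $k\ge1$, and
$\xi_k:=-\D_z\cI(t_{k-1},z_k)$ for $k\ge0$. By Lemma \ref{l:opt}(a),
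\begin{equation}\label{eq:locgap}
 G(\xi_k;0,v_k)=G(\xi_k;t_k-t_{k-1},v_k)=0\qquad(k\ge1).
\end{equation}

\begin{proposition}\label{p:loc}
For all $h>0$ and $n\ge1$,
\begin{equation}\label{eq:locbound}
 d(\xi_n)+\frac\alpha2\sum_{k=1}^nQ(v_k)
 \le d(\xi_0)+Lt_{n-1}+C_L\sum_{k=1}^n\cR(v_k)\le C.
\end{equation}
In particular, $|\xi_n|_*$ and $\sum_k\|v_k\|$ are uniformly bounded. There is a
first index $N(h)$ with $t_{N(h)}=T$, and $N(h)h\le C+h$.
\end{proposition}

\begin{proof}
Since $z_{k-1}$ is a competitor in step $k$, \eqref{eq:W} gives
$W(t_{k-1},z_k)+\cR(v_k)\le W(t_{k-2},z_{k-1})$. Hence
$\|z_n\|+\sum_{k\le n}\cR(v_k)\le\rho$ for all $n$. By \eqref{eq:L} and
\eqref{eq:locgap}, Proposition \ref{p:length} applies with $b=Lt_{n-1}$ and
$\Lambda=L$. This proves \eqref{eq:locbound}. As long as $t_n<T$, we have
$nh=t_n+\sum_{k\le n}|v_k|\le C$.
\end{proof}

Let $(\hat t_h,\hat z_h)$ be the piecewise affine curve on $[0,S_h]$,
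$S_h:=N(h)h$, that takes the value $(t_k,z_k)$ at $s=kh$.

\begin{theorem}\label{t:loc}
Under the assumptions of Section \ref{s:ass}, every sequence $h\to0$ has a
subsequence along which $S_h\to S\in(0,\infty)$ and $(\hat t_h,\hat z_h)$ converges
in the sense of \eqref{eq:conv}. Every accumulation point $(\hat t,\hat z)$ is a
parametrised BV-solution and satisfies $\hat t'+|\hat z'|\le1$ almost everywhere.
\end{theorem}

\begin{proof}
Attach the force $\xi_k$ to the $k$-th edge. This edge has length $h$, and
$t_k-t_{k-1}+|v_k|\le h$. So \eqref{eq:H1} follows from Proposition \ref{p:loc}.
The gaps vanish by \eqref{eq:locgap}, and
\[
 |\xi_k+\D_z\cI(t_k,z_k)|_*=|\ell(t_k)-\ell(t_{k-1})|_*\le Lh .
\]
Thus \eqref{eq:H2} holds with $\varepsilon=(1+L)h$, and Proposition \ref{p:limit}
applies. The curves are $1$-Lipschitz for the sum of the norms on $\R$ and
$(\cV,|\cdot|)$, and so is their limit. Finally, if a sequence of the curves
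converges in any weaker sense, for instance pointwise weakly, then its limit
agrees with that of a subsequence as above.
\end{proof}

\begin{remark}
In \cite{Kn19} the final parameter is $T+\sum_{k\le N(h)}|v_k|$. This number lies
in $(S_h-h,S_h]$, so the limits are the same. The convergences asserted there,
including pointwise weak convergence in $\cZ$, all follow from \eqref{eq:conv}.
\end{remark}

\section{The scheme based on relaxed local minimization}\label{s:rel}

Let $N\in\mathbb N$, $\tau=T/N$, $t_k=k\tau$ and $\eta>0$. For $1\le k\le N$ and
$i\ge1$ let $z_{k,0}:=z_{k-1}$ and
\[
 z_{k,i}\in\Argmin\{\cI(t_k,z)+\tfrac\eta2|z-z_{k,i-1}|^2+\cR(z-z_{k,i-1})\,;\
 z\in\cZ\},\qquad z_k:=\lim_{i\to\infty}z_{k,i}.
\]
As in \cite[Theorem 3.7]{Kn19}, we assume $-\D_z\cI(0,z_0)\in\partial\cR(0)$. Put
$\xi_{k,0}:=-\D_z\cI(t_{k-1},z_{k-1})$ and, for $i\ge1$,
$v_{k,i}:=z_{k,i}-z_{k,i-1}$ and $\xi_{k,i}:=-\D_z\cI(t_k,z_{k,i})$. By Lemma
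\ref{l:opt}(b),
\begin{equation}\label{eq:relgap}
 d(\xi_{k,i})=\eta|v_{k,i}|,\qquad G(\xi_{k,i};0,v_{k,i})=0\qquad(i\ge1).
\end{equation}

\begin{proposition}\label{p:rel}
The limits $z_k$ exist in the norm of $\cZ$. Moreover, $d(\xi_{k,0})=0$,
$\eta|v_{k,i}|\le C$ and $\sum_{k,i}Q(v_{k,i})\le C$.
\end{proposition}

\begin{proof}
Suppose that $z_{k-1}$ exists, that $d(\xi_{k,0})=0$ and that
$W(t_{k-1},z_{k-1})\le\rho$. This is true for $k=1$. By \eqref{eq:W},
\begin{equation}\label{eq:relW}
 W(t_k,z_{k,i})+\sum_{j\le i}\cR(v_{k,j})\le W(t_{k-1},z_{k-1}).
\end{equation}
Hence $\|z_{k,i}\|\le\rho$ and $r_k:=\sum_j\cR(v_{k,j})<\infty$. By \eqref{eq:L}
and \eqref{eq:relgap}, Proposition \ref{p:length} applies with $b=L\tau$ and
$\Lambda=L$, and gives
\begin{equation}\label{eq:relbound}
 \eta|v_{k,i}|+\frac\alpha2\sum_{j\le i}Q(v_{k,j})\le L\tau+C_Lr_k .
\end{equation}
So $\sum_j\|v_{k,j}\|<\infty$, and $z_{k,i}\to z_k$ in $\cZ$. Lower semicontinuity
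yields $d(\xi_{k+1,0})\le\lim_i\eta|v_{k,i}|=0$, and \eqref{eq:relW} yields
$W(t_k,z_k)+r_k\le W(t_{k-1},z_{k-1})$. This closes the induction and shows
$\sum_kr_k\le\rho$. The bounds now follow from \eqref{eq:relbound} and its sum
over $k$.
\end{proof}

The interpolating curve of \cite{Kn19} is built as follows. For $k=1,\dots,N$, an
edge of length $\tau$ leads from $(t_{k-1},z_{k-1})$ to $(t_k,z_{k-1})$. It is
followed by edges of length $|v_{k,i}|$ from $(t_k,z_{k,i-1})$ to $(t_k,z_{k,i})$,
$i=1,2,\dots$. Edges of length zero are omitted. By Proposition \ref{p:rel} this is
a discrete curve, with final parameter $T+\sum_{k,i}|v_{k,i}|\le C$.

\begin{theorem}\label{t:rel}
Let $-\D_z\cI(0,z_0)\in\partial\cR(0)$, $\tau_n\to0$ and $\eta_n\to\infty$. Then
the conclusions of Proposition \ref{p:limit} hold for the interpolating curves,
and the limit satisfies $\hat t'+|\hat z'|\le1$ almost everywhere.
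\end{theorem}

\begin{proof}
Attach $\xi_{k,0}$ to the $k$-th time edge and $\xi_{k,i}$ to the edge of
$v_{k,i}$. Proposition \ref{p:rel} and \eqref{eq:relgap} give \eqref{eq:H1}. They
also show that all gaps vanish and that all edges have length at most
$C(\tau+\eta^{-1})$. The middle expression in \eqref{eq:H2} is at most $L\tau$ on
time edges and zero on the others. So Proposition \ref{p:limit} applies. The bound
on the speed is inherited as in Theorem \ref{t:loc}.
\end{proof}

\section{The alternate minimization scheme with a penalty}\label{s:alt}

Let $\cU$ be a Hilbert space, $\bbC\in\Lin(\cU,\cU^*)$, $\bbB\in\Lin(\cV,\cU^*)$ and
$\bbA\in\Lin(\cZ,\cZ^*)$. Assume that
$\bigl(\begin{smallmatrix}\bbC&\bbB\\ \bbB^*&\bbA\end{smallmatrix}\bigr)$ is
symmetric and elliptic on $\cU\times\cZ$. For
$(\ell_u,\ell_z)\in C^1([0,T];\cU^*\times\cV^*)$ and $\cF$ as before, let
\[
 \cE(t,u,z):=\tfrac12\la\bbC u,u\ra+\la\bbB z,u\ra+\tfrac12\la\bbA z,z\ra+\cF(z)
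 -\la\ell_u(t),u\ra-\la\ell_z(t),z\ra .
\]
As in \cite[Theorem 4.5]{Kn19}, the initial data satisfy
\begin{equation}\label{eq:altinit}
 \D_u\cE(0,u_0,z_0)=0,\qquad-\D_z\cE(0,u_0,z_0)\in\partial\cR(0).
\end{equation}
Let $\tau=T/N$, $t_k=k\tau$ and $\eta,\delta>0$. For $1\le k\le N$, start from
$z_{k,0}:=z_{k-1}$ and compute for $i\ge1$
\begin{align*}
 u_{k,i}&=\argmin\{\cE(t_k,u,z_{k,i-1})\,;\ u\in\cU\},\\
 z_{k,i}&\in\Argmin\{\cE(t_k,u_{k,i},z)+\tfrac\eta2|z-z_{k,i-1}|^2
 +\cR(z-z_{k,i-1})\,;\ z\in\cZ\}.
\end{align*}
As soon as $\|z_{k,i}-z_{k,i-1}\|_\cV\le\delta$, set
$(u_k,z_k):=(u_{k,i},z_{k,i})$ and go to the next time.

We eliminate $u$. Let $u_*(t,z):=\bbC^{-1}(\ell_u(t)-\bbB z)$ and
$\bbK:=\bbB^*\bbC^{-1}\bbB\in\Lin(\cV,\cV^*)$, so that $\bbK\ge0$. Define $\cI$ by
\eqref{eq:I} with $A:=\bbA-\bbK$ and $\ell:=\ell_z-\bbB^*\bbC^{-1}\ell_u$. The
operator $A$ is elliptic, since $\la Az,z\ra$ is the block quadratic form at
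$(-\bbC^{-1}\bbB z,z)$. Completing the square gives
\begin{equation}\label{eq:square}
 \cE(t,u,z)=\cI(t,z)+\tfrac12\big\la\bbC(u-u_*(t,z)),u-u_*(t,z)\big\ra-p(t),
 \qquad p:=\tfrac12\la\ell_u,\bbC^{-1}\ell_u\ra .
\end{equation}
In particular,
\begin{equation}\label{eq:red}
 \cE=\cI-p,\quad\partial_t\cE=\partial_t\cI-\dot p,\quad\D_z\cE=\D_z\cI,\quad
 \D_u\cE=0\qquad\text{at }u=u_*(t,z).
\end{equation}

Number all inner steps consecutively by $j\ge1$, and denote their times and
results by $(t^j,u^j,z^j)$. Put $(t^0,u^0,z^0):=(0,u_0,z_0)$, $v^0:=0$ and
$v^j:=z^j-z^{j-1}$. Then $u^j=u_*(t^j,z^j-v^j)$ for $j\ge0$. By
\eqref{eq:square}, for $j\ge1$ the increment $v^j$ minimizes
\begin{equation}\label{eq:prox}
 w\mapsto\cI(t^j,z^{j-1}+w)+\tfrac12\la\bbK w,w\ra+\tfrac\eta2|w|^2+\cR(w).
\end{equation}
So alternating only adds the penalty $\frac12\la\bbK w,w\ra$. With
$\xi^j:=-\D_z\cI(t^j,z^j)-\bbK v^j$, Lemma \ref{l:opt}(b) and \eqref{eq:altinit}
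give
\begin{equation}\label{eq:altgap}
 d(\xi^j)=\eta|v^j|,\qquad G(\xi^j;0,v^j)=0\qquad(j\ge0).
\end{equation}

\begin{proposition}\label{p:alt}
Each inner iteration stops after finitely many steps. Moreover, $\eta|v^j|\le C$,
$\sum_jQ(v^j)\le C$, and
\begin{equation}\label{eq:du}
 \|u^j-u^{j-1}\|_\cU\le C\big(t^j-t^{j-1}+|v^{j-1}|\big)\qquad(j\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Comparison with $w=0$ in \eqref{eq:prox} gives
$\cI(t^j,z^j)+\cR(v^j)+\frac\eta2|v^j|^2\le\cI(t^j,z^{j-1})$. Since $\cI$ is
bounded below, the iteration at a fixed time must stop. By \eqref{eq:W},
$\|z^n\|+\sum_{j\le n}\cR(v^j)\le\rho$ for all $n$. Hence \eqref{eq:L} yields
\[
 |\xi^j+Av^j-\xi^{j-1}|_*\le L\big(t^j-t^{j-1}+\|v^j\|\big)
 +\kappa\big(|v^j|+|v^{j-1}|\big),
\]
where $\kappa$ is the operator norm of $\bbK$. Proposition \ref{p:length} with
$b=LT$ and $\Lambda=L+2\kappa$, together with \eqref{eq:altgap}, gives the first
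two bounds. Finally, \eqref{eq:du} follows from $u^j=u_*(t^j,z^{j-1})$ and
$u^{j-1}=u_*(t^{j-1},z^{j-1}-v^{j-1})$.
\end{proof}

The interpolating curve $(\hat t_n,\hat u_n,\hat z_n)$ of \cite{Kn19}, for
parameters $(\tau_n,\eta_n,\delta_n)$, is again piecewise affine. Step $j$
contributes an edge of length $\|u^j-u^{j-1}\|_\cU+\|v^j\|_\cV$ from
$(t^j,u^{j-1},z^{j-1})$ to $(t^j,u^j,z^j)$, which is omitted if this length is
zero. Whenever $t^{j+1}>t^j$, an edge of length $\tau$ from $(t^j,u^j,z^j)$ to
$(t^{j+1},u^j,z^j)$ is inserted.

\begin{theorem}\label{t:alt}
Assume \eqref{eq:altinit}, and let $\tau_n\to0$, $\eta_n\to\infty$ and
$\eta_n\delta_n\to0$. Then the conclusions of Proposition \ref{p:limit} hold for
$(\hat t_n,\hat z_n)$. Along the same subsequence, $\hat u_n$ converges to
$\hat u:=u_*(\hat t,\hat z)$ in $C([0,S];\cU)$ and weakly$*$ in
$W^{1,\infty}(0,S;\cU)$, and its piecewise constant interpolants converge
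uniformly. The limit satisfies
\[
 \hat u(0)=u_0,\qquad\D_u\cE(\hat t,\hat u,\hat z)=0\ \text{ on }[0,S],\qquad
 \hat t'+\|\hat u'\|_\cU+\|\hat z'\|_\cV\le1\ \text{ a.e.},
\]
and \eqref{eq:compl}--\eqref{eq:energy} hold with $\cI$, $\partial_t\cI$,
$\D_z\cI$ replaced by $\cE$, $\partial_t\cE$, $\D_z\cE$ along
$(\hat t,\hat u,\hat z)$.
\end{theorem}

\begin{proof}
Attach $\xi^j$ to the edge of step $j$, and also to the time edge that starts at
$(t^j,u^j,z^j)$, if there is one. Proposition \ref{p:alt}, \eqref{eq:altgap} and
the equivalence of $|\cdot|$ and $\|\cdot\|_\cV$ give \eqref{eq:H1}. They also show
that the lengths of the edges and the middle expression in \eqref{eq:H2} are at
most $C(\tau+\eta^{-1})$. The gap vanishes except on the $N$ time edges. On such an
edge it equals $\tau d(\xi^j)=\tau\eta|v^j|$, and $\|v^j\|_\cV\le\delta$ by the
stopping rule or because $j=0$. So the gaps add up to at most $CT\eta\delta$, and
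Proposition \ref{p:limit} applies.

We have $u^j-u_*(t^j,z^j)=\bbC^{-1}\bbB v^j$, the map $u_*$ is Lipschitz on
$[0,T]\times\cV$, and the edges are short. Hence
$\|\hat u_n-u_*(\hat t_n,\hat z_n)\|_\cU\le C(\tau_n+\eta_n^{-1})$, which gives the
uniform convergence of $\hat u_n$ and of its piecewise constant interpolants. The
curves are $1$-Lipschitz for the norm $|t|+\|u\|_\cU+\|z\|_\cV$. This gives the
weak$*$ convergence and the bound on the speed. The remaining assertions follow
from \eqref{eq:red} and $p(\hat t(r))-p(0)=\int_0^r\dot p(\hat t)\hat t'\ds$.
\end{proof}

\begin{remark}
In the energy identity of \cite[Theorem 4.5]{Kn19} the factor $|\hat z'|$ is
printed as $\|\hat z'\|_\cV$. We read it as the $\bbV$-norm, which is dual to the
norm in the distance and is the one used in the proof there.
\end{remark}

\appendix
\section{A formula for the distance}

\begin{lemma}\label{l:dist}
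For $\xi\in\cZ^*$ we have
$d(\xi)=\inf\{|\xi-\zeta|_*\,;\ \zeta\in\partial\cR(0)\}$.
\end{lemma}

\begin{proof}
By definition $\partial\cR(0)=\{d=0\}$, and this set lies in $\cV^*$ by
\eqref{eq:d}. So \eqref{eq:d} gives ``$\le$'', and shows that both sides are
infinite if $\xi\notin\cV^*$. For $\xi\in\cV^*$, the supremum defining $d(\xi)$ may
be taken over the unit ball of $\cV$, by density. Let $v$ minimize
$\frac12|w|^2+\cR(w)-\la\xi,w\ra$ over $w\in\cV$. The proof of Lemma
\ref{l:opt}(b), with $\cV$ in place of $\cZ$ and $\eta=1$, shows that
$\zeta:=\xi-\bbV v$ satisfies $d(\zeta)=0$ and $|\xi-\zeta|_*=|v|=d(\xi)$.
\end{proof}

\end{document}
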